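\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
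\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\car}{char}

\title{A short proof of the weak Tamagawa number conjecture for Hecke characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varphi$ be the Hecke character of an elliptic curve defined over its field of complex multiplication. We give a short proof of the theorem of Bars on the weak $p$-part of the Tamagawa number conjecture for the non-critical values of $\varphi^a\overline\varphi^b$. One Eisenstein class serves for positive and negative Tate twists alike, and the descent from the main conjecture of Iwasawa theory is reduced to Cramer's rule. Three of the original hypotheses are not needed.
\end{abstract}

\section{Introduction}

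Bloch and Kato \cite{BK} predict the exact leading coefficient of a motivic $L$-function at an integer. At a non-critical integer, in Kato's formulation \cite{Ka1}, the prediction has two halves. A class in motivic cohomology should give the leading coefficient under the Beilinson regulator $r_\Dd$, and the same class should give a basis of the determinant of Galois cohomology under the $p$-adic regulator $r_p$. The weak form asks for this on an explicit subspace of motivic cohomology.

Let $E$ be an elliptic curve over an imaginary quadratic field $K$, with complex multiplication by $\OO_K$ and Hecke character $\varphi$. For Hecke characters of $K$ the first half is due to Deninger \cite{De1,De2}. Kings \cite{Ki1} obtained the second half for $\varphi$, up to the finiteness of an $H^2$, from his computation of the $p$-adic Eisenstein classes and Rubin's main conjecture \cite{Ru}. Bars \cite{Ba} extended this to $\varphi^a\overline\varphi^b$, taking the relevant case of the main conjecture as a hypothesis. Chida \cite{Ch} treats an equivariant version, assuming the equivariant main conjecture and the weak Leopoldt conjecture. For the main conjecture in cohomological form see Kato \cite[\S15]{Ka2} and Johnson-Leung and Kings \cite{JK}.

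Our results are Theorems \ref{mainK} and \ref{mainQ}. They contain the four main theorems of \cite{Ba}, namely 5.12, 5.13, 6.3 and 6.4. The deep inputs remain the complex and $p$-adic realizations of Beilinson's Eisenstein class, together with the main conjecture. We quote the two realizations only as statements on the modular curve, where no Hecke character occurs, and we use the main conjecture only in the classical form assumed in \cite{Ba}. We use no result of \cite{Ba}, nor Deninger's theorem for Hecke characters, nor the descent in \cite[\S2.2]{Ki1}. The passage from these inputs to the theorem is shortened in three places.

\begin{enumerate}
\item Every non-critical twist of the motive is a direct summand of a tensor power of $h_1(E)$, with the correct lattice (\S2). This replaces Deninger's projector and the second construction for negative twists in \cite[\S6]{Ba}. The $L$-value is then read off from a partial zeta function, without Gauss sums (\S3).
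\item Iwasawa cohomology is computed by one $d\times(d+1)$ matrix, and the main conjecture says that the elliptic unit is the vector of its maximal minors, up to a unit (\S4). This identity can be evaluated at any character, whether or not $H^2$ is finite there. No duality theorem and no Tor computation is required.
\item The Euler factors at $p$ come from inclusion--exclusion on a set of torsion points (\S5). This replaces the calculations in ray class fields in \cite[5.3--5.6]{Ba}.
\end{enumerate}

These devices have precedents. Bannai and Kings \cite{BaK} project Eisenstein classes to the motives of the powers of $\varphi$. Twisting units is Soul\'e's idea \cite{So}. That the local error terms are pseudo-null in two variables is used in \cite{Ki1,JK}. The vector of minors is the rank one case of the determinantal elements of Burns and Sano \cite{BS}; for their relation to main conjectures see \cite{KS}. Finally, (3) is the familiar restriction of a $p$-adic measure to the units. What is offered here is the proof obtained by combining them.

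\section{The motive of a Hecke character and its twists}

Fix $K\subset\overline K\subset\C$, let $D_K$ be the discriminant of $K$, and put
\[
\OO=\OO_K,\qquad \OO'=\OO[1/D_K],\qquad \OO_p=\OO\otimes\Z_p .
\]
Since $K$ has class number one, we may identify $E(\C)$ with $\C/\OO$. Then $H_1(E(\C),\Z)=\OO$ and $T_pE=\OO_p$. Let $\ff$ be the conductor of $\varphi$. For $\fa$ prime to $\ff$ the element $\varphi(\fa)$ generates $\fa$, and the Artin symbol $\sigma_\fa$ acts as $\varphi(\fa)$ on the torsion points whose annihilator is prime to $\fa$ \cite[II.1]{dS}.

Throughout, $a,b\ge0$ and $l$ are integers and $p$ is a prime such that
\begin{equation}\label{standing}
a\not\equiv b \pmod{\#\OO^*},\qquad -l\le\min(a,b),\qquad p\nmid 6D_KN\ff .
\end{equation}
Let $\psi$ be the primitive Hecke character attached to $\varphi^a\overline\varphi^b$, and let $\fg=(g)$ be its conductor. It divides $\ff$. Moreover $\fg\ne(1)$, since otherwise $u^{a-b}=\psi((u))=1$ for all $u\in\OO^*$. Let $S$ be the set of primes dividing $p\fg$, and $\OO_S=\OO[1/S]$. We put
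\[
w=a+b,\qquad i=b+l,\qquad j=a+l,\qquad n=i+j,\qquad \nu(x)=x^i\overline x^{\,j}.
\]
Thus $i,j\ge0$, $i\ne j$ and $n\ge1$. The character $\rho=\overline\psi N^l$ has conductor $\fg$. It satisfies $\rho(\fa)=\nu(\varphi(\fa))$ for $\fa$ prime to $\ff$, and $L(\rho,s)=L(\overline\psi,s-l)$.

We work with Chow motives over $K$. Let $H=h^1(E)(1)$, whose realizations are the first homology groups of $E$. With coefficients in $K$ it splits as $H_+\oplus H_-$, where push-forward by $x\in\OO$ acts as $x$ on $H_+$ and as $\overline x$ on $H_-$. Pull-back by $x$ is push-forward by $\overline x$, so the motive $M$ of $\psi$ is given by
\[
M(w)=H_-^{\otimes a}\otimes H_+^{\otimes b}.
\]
As $\OO\otimes\OO'\cong\OO'\times\OO'$, the splitting also holds on $H_1(E(\C),\OO')$. This gives an $\OO'$-lattice $H_B$ in the Betti realization of $M(w+l)$, and an $\OO_p$-lattice $W=H_B\otimes\Z_p$ in its $p$-adic realization. Put $T=W(1)$ and $H_\Mm=H^{w+1}_\Mm(M,\Q(w+l+1))$. The regulators are $K$-linear maps
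\[
r_\Dd:H_\Mm\to H_B\otimes\R,\qquad r_p:H_\Mm\to H^1(K,T)\otimes\Q .
\]

In \cite{Ba} the motive is called $M_\theta$ and has rational coefficients and an action of $K$. Our $M$ is the summand of $M_\theta\otimes K$ on which the two actions of $K$ agree. Projection onto it identifies the cohomology groups and lattices used there with ours; in particular $T=M_{\theta\Z_p}(w+l+1)$.

\begin{lem}\label{proj}
There are a morphism of motives $\pr:H^{\otimes n}\otimes K\to M(w+l)$ and an $\OO'$-basis $\eta$ of $H_B$ such that, on the Betti and $p$-adic realizations,
\[
\pr(x_1\otimes\dots\otimes x_n)=x_1\cdots x_i\,\overline x_{i+1}\cdots\overline x_n\,\eta .
\]
In particular $\pr(x^{\otimes n})=\nu(x)\eta$.
\end{lem}

\begin{proof}
The intersection pairing identifies $\bigwedge^2H$ with $\Q(1)$ (we name exterior powers after their realizations). Now $H_+\otimes H_-$ is a non-zero summand of $\bigwedge^2H\otimes K$, and $K(1)$ is indecomposable. Hence the pairing gives $H_+\otimes H_-\cong K(1)$. Taking the $l$-th tensor power, for either sign of $l$, we get
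\[
M(w+l)\cong H_+^{\otimes i}\otimes H_-^{\otimes j}.
\]
Let $\pr$ be the projection onto this summand. The components $e_+,e_-$ of the cycle $1$ form a basis of $H_1(E(\C),\OO')$, in which the cycle $x$ is $xe_++\overline xe_-$. The pairing is unimodular, so $e_+\otimes e_-$ maps to a generator of $\OO'(1)$. We can therefore take $\eta=e_+^{\otimes i}\otimes e_-^{\otimes j}$.
\end{proof}

Let $t=1/g\in E[\fg]$ and let $B$ be its Galois orbit. Put $X=\{x\in\OO: xt\in B\}$ and $e=\#(X\cap\OO^*)$. Thus $X$ is the preimage of the subgroup of $(\OO/\fg)^*$ formed by the classes of the $\varphi(\fa)$, and $e$ divides $\#\OO^*$.

\begin{lem}\label{Lfun}
For $\operatorname{Re}s$ large, $\sum_{x\in X}\nu(x)|x|^{-2s}=e\,L(\rho,s)$. Both $L(\rho,s)$ and $L_S(\rho,s)$ have a simple zero at $s=0$.
\end{lem}

\begin{proof}
For $x$ prime to $\fg$, the quotient $\rho((x))/\nu(x)$ depends only on $x$ modulo $\fg$. It equals $1$ at $x=\varphi(\fa)$, hence on $X$. Every class in $(\OO/\fg)^*$ contains an element $y$ prime to $\ff$, and $\varphi((y))\in\OO^*y$. So every ideal prime to $\fg$ has a generator in $X$, and then it has exactly $e$ of them. This proves the formula.

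Hecke's functional equation relates $\Gamma(s-\min(i,j))L(\rho,s)$ to the same expression for $\overline\rho$ at $n+1-s$. The latter is finite and non-zero for $s=0$, because the Euler product converges absolutely at $n+1$. So $L(\rho,s)$ has a simple zero at $0$. The factors $1-\rho(\fp)$ for $\fp\mid p$ are non-zero, since $|\rho(\fp)|=N\fp^{n/2}>1$.
\end{proof}

\section{Eisenstein classes and the Beilinson conjecture}

For an ideal $\fa$ prime to $6p\ff$, let $\theta_\fa\in K(E)^*$ be Kato's theta function, with divisor $N\fa\,(0)-E[\fa]$. We recall three standard properties (\cite[1.3 and 15.4]{Ka2}, \cite[II.2.4]{dS}).
\begin{enumerate}
\item[($\theta1$)] $\theta_\fa$ is its own norm under multiplication by $p$. If $\fa=(c)$ with $c\in\Z$, the same holds for every endomorphism of degree prime to $c$.
\item[($\theta2$)] $\theta_\fa^{N\fb}/(\theta_\fa\circ\varphi(\fb))=\theta_\fb^{N\fa}/(\theta_\fb\circ\varphi(\fa))$.
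\item[($\theta3$)] The value of $\theta_\fa$ at a torsion point is a unit if the annihilator of the point is prime to $\fa$ and has two distinct prime factors.
\end{enumerate}

Let $Y$ be a finite $G_K$-set, viewed as an \'etale $K$-scheme, and let $V$ be a finite $G_K$-module killed by $p^r$. For equivariant maps $u:Y\to\overline K^*$ and $f:Y\to V$ we write
\[
[Y,u,f]=\operatorname{Tr}_{Y/K}(\delta(u)\cup f)\in H^1(K,V(1)),
\]
where $\delta$ is the Kummer map modulo $p^r$. This symbol is additive in $Y$ and linear in $f$. For an equivariant map $\alpha:Y\to Y'$, the projection formula reads
\begin{equation}\label{pf}
[Y,u,f'\circ\alpha]=[Y',\alpha_*u,f'],\qquad (\alpha_*u)(y')=\prod_{\alpha(y)=y'}u(y).
\end{equation}

For $r\ge1$ let $B_r=\{y\in E[\fg]:p^ry\in B\}$, which is again a Galois orbit, and put
\[
Y_r=[p^r]^{-1}B=B_r+E[p^r].
\]
For $y\in Y_r$ let $\widetilde y$ be its component in $E[p^r]$. Fix an integer $c>1$ with $c\equiv1\pmod{6pN\ff}$. Finally put $A=\operatorname{area}(\C/\OO)/\pi$ and $\langle\gamma,y\rangle=\exp((\gamma\overline y-\overline\gamma y)/A)$.

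\begin{thm}[Beilinson, Kings]\label{eis}
There is a class $\Eis\in H^1_\Mm(K,H^{\otimes n}(1))$ with the following realizations.
\begin{enumerate}
\item The value of $dz^{\otimes i}\otimes d\overline z^{\otimes j}$ on $r_\Dd(\Eis)\in H_1(E(\C),\R)^{\otimes n}$ is $\pm\frac12\sum_{y\in B}G(y)$, where
\[
G(y)=i!\,j!\,A^{n+1}\sum_{0\ne\gamma\in\OO}\frac{\langle\gamma,y\rangle}{\gamma^{j+1}\overline\gamma^{\,i+1}} .
\]
\item In $H^1(K,(T_pE)^{\otimes n}(1))\otimes\Q$ one has
\[
(c^2-c^{-n})\,r_p(\Eis)=\pm\big([Y_r,\theta_c,\,y\mapsto\widetilde y^{\otimes n}]\big)_r .
\]
\end{enumerate}
\end{thm}

\begin{proof}
We only have to restrict known formulas to a point of a modular curve. For $m\ge5$ and $0\ne k\in\Z/m$, let $\Eis^n_{k,m}$ be the motivic Eisenstein class on $Y_1(m)$, normalized as in \cite[\S4.1]{KLZ1}. It has coefficients in the symmetric tensors of degree $n$ in the relative $h_1$, twisted once, and it is attached to the section $y_0$ equal to $k$ times the universal point.

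Its Hodge realization is given in \cite[Proposition 4.4.5]{KLZ1}: on each fibre, the coordinate of type $(i,j)$ is $\pm\frac12m^nG(y_0)$, formed with the period lattice of that fibre. Its $p$-adic realization is given in \cite[Theorem 4.7.1]{Ki2}, and in this normalization in \cite[Theorem 4.4.4]{KLZ2}: for $c\equiv1\pmod m$, its product with $c^2-c^{-n}$ is, up to sign, the limit over $r$ of the traces of $\delta(\theta_c(y))\cup(my)^{\otimes n}$ from $[p^r]^{-1}(y_0)$.

Let $m$ be three times the order of $t$. Then $m\ge6$ and $c\equiv1\pmod m$. Choose a point $t'$ of order $m$ with $3t'=t$. Pull $\Eis^n_{3,m}$ back to the point $(E,t')$, take the trace from $K(t')$ to $K$, and divide by $m^n[K(t'):K(t)]$. The regulators commute with pull-back and trace, and $my=m\widetilde y$ for $y\in Y_r$. So the resulting class satisfies (1) and (2).
\end{proof}

Signs, and factors that are powers of $2$ or $m$, have no effect on the argument: they are $p$-adic units and can be absorbed in Definition \ref{xi} below.

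\begin{prop}\label{bei}
We have $r_\Dd(\pr\Eis)=\pm\dfrac{e}{2\nu(g)}\,L'(\rho,0)\,\eta$.
\end{prop}

\begin{proof}
For $y\in B$ put $Z_y(s)=\sum_{x\in y+\OO}\nu(x)|x|^{-2s}$. If $j>i$, the functional equation of Kronecker's double series \cite[VIII, \S13]{We} states that
\[
\Gamma(s-i)Z_y(s)=A^{n+1-2s}\,\Gamma(j+1-s)\sum_{\gamma\ne0}\frac{\langle\gamma,y\rangle\,\overline\gamma^{\,j-i}}{|\gamma|^{2(j+1-s)}} .
\]
The series on the right converges absolutely near $s=0$, where $\Gamma(s-i)$ has residue $(-1)^i/i!$. Hence $Z_y'(0)=(-1)^iG(y)$. Complex conjugation gives the same formula if $i>j$. The preimage of $B$ in $\C$ is $g^{-1}X$, so by Lemma \ref{Lfun}
\[
\sum_{y\in B}Z_y(s)=\nu(g)^{-1}|g|^{2s}\,e\,L(\rho,s).
\]
Differentiate at $s=0$, using $L(\rho,0)=0$, and apply Theorem \ref{eis}(1) and Lemma \ref{proj}.
\end{proof}

\begin{definition}\label{xi}
Put $\Rr=\OO\xi\subset H_\Mm$, where
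\[
\xi=\pm\frac{2\nu(g)}{e}\prod_{\fp\mid p}(1-\rho(\fp))\cdot\pr\Eis .
\]
The sign is chosen, by Proposition \ref{bei}, so that
\begin{equation}\label{rD}
r_\Dd(\xi)=L_S'(\rho,0)\,\eta=L_S^*(\overline\psi,-l)\,\eta .
\end{equation}
Here and below $L^*$ denotes the leading Taylor coefficient.
\end{definition}

Note that $2\nu(g)/e$ is a unit of $\OO_p$.

\section{Iwasawa theory and maximal minors}

Let $F_r=K(E[p^r])$ and $\GG=\Gal(\bigcup_rF_r/K)$. Since $E$ has good reduction above $p$, the action on $T_pE$ identifies $\GG$ with $\OO_p^*$, and the inertia group at $\fp\mid p$ with the factor $\OO_\fp^*$ \cite[II.1]{dS}. Thus $\GG=\Delta\times(1+p\OO_p)$, where $\Delta$ has order prime to $p$ and $1+p\OO_p\cong\Z_p^2$. By Lemma \ref{proj}, $\GG$ acts on $W$ through $\nu$. Let
\[
\chi=\nu^{-1}|_\Delta
\]
be the character of $\Delta$ on $\operatorname{Hom}_{\OO_p}(W,\OO_p)$, and let $\kappa(x)=x\overline x$ be the cyclotomic character of $\Delta$.

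Fix a prime $\fq\mid p$ of the coefficient field $K$. Put $R=\OO_\fq$ and $T_\fq=T\otimes_{\OO_p}R$. For a $\Z_p[\Delta]$-module $V$, let $V^\chi$ be the $\chi$-eigenspace of $V\otimes_{\Z_p}R$; an element of $V$ and its projection to $V^\chi$ get the same name. The ring $\Lambda=\Z_p[[\GG]]^\chi$ is a power series ring in two variables over $R$. In particular it is local and factorial.

Let $h_r=p^{-r}\in E[p^r]$. For $\fa$ prime to $6p\ff$ put
\[
u_{\fa,r}=\prod_{y\in B_r}\theta_\fa(y+h_r)\in F_r .
\]
This is a unit by ($\theta3$). The conjugates of $h_{r+1}$ over $F_r$ form the coset $h_{r+1}+E[p]$, so $u_\fa=(u_{\fa,r})_r$ is norm compatible by ($\theta1$). In additive notation, ($\theta2$) gives
\begin{equation}\label{ab}
(N\fb-\sigma_\fb)u_\fa=(N\fa-\sigma_\fa)u_\fb .
\end{equation}
Let $\Aa_r$ be the $p$-part of the class group of $F_r$, let $\Ee_r=\OO_{F_r}^*\otimes\Z_p$, and let $\Cc_r\subset\Ee_r$ be the Galois submodule generated over $\Z_p$ by the roots of unity and the $u_{\fa,r}$. We write $\Aa,\Ee,\Cc$ for the inverse limits under the norm maps.

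\begin{definition}\label{A}
The character $\chi$ \emph{satisfies} (A) if, for each $\fq\mid p$, the modules $\Aa^\chi$ and $(\Ee/\Cc)^\chi$ are $\Lambda$-torsion and have the same characteristic ideal.
\end{definition}

This is the main conjecture as assumed in \cite[Definition 4.3(A)]{Ba}. The elliptic units there are the same products, taken over the conjugates of a generator of $E[\fg]$. The choice of generator does not change $\Cc_r$, because every generator lies in $\OO^*B$ and $\theta_\fa$ is invariant under $\OO^*$. Closures in the local units are used there in place of $\otimes\Z_p$; they give the same modules by Leopoldt's conjecture, which Brumer \cite{Br} proved for abelian extensions of $K$.

\emph{From now on we assume that $\chi\ne\kappa$ and that $\chi$ satisfies} (A). If $p$ splits, the automorphism $x\mapsto\overline x$ of $\Delta$ exchanges the two components of $\chi$ and fixes $\kappa$. So $\chi\ne\kappa$ holds in $R$ for each $\fq$, and also modulo $\fq$, as $p\nmid\#\Delta$. We can therefore choose $\fa$ such that $N\fa-\sigma_\fa$ is a unit of $\Lambda$. Put $z=(N\fa-\sigma_\fa)^{-1}u_\fa\in\Cc^\chi$. By (\ref{ab}),
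\begin{equation}\label{z}
u_\fb=(N\fb-\sigma_\fb)z\qquad\text{for all }\fb\text{ prime to }6p\ff .
\end{equation}
The roots of unity have trivial $\chi$-part. Hence $z$ generates every $\Cc_r^\chi$, and $\Cc^\chi=\Lambda z$ by compactness.

The inertia group in $\GG$ of a prime $v\nmid p$ is finite, so it lies in $\Delta$. Since $\rho$ has conductor $\fg$, the character $\chi$ is non-trivial on it exactly when $v\mid\fg$. Thus the subfield $L_r\subset F_r$ fixed by the kernel of $\chi:\Delta\to R^*$ is unramified outside $S$. As $p\nmid[F_r:L_r]$, the norm identifies $\Ee_r^\chi$ and $\Aa_r^\chi$ with the corresponding groups for $L_r$. Let $\TT=\Lambda(1)$, where $\sigma\in G_K$ acts on $\Lambda$ as multiplication by $\sigma^{-1}$. By Shapiro's lemma,
\[
H^q(\OO_S,\TT)=\varprojlim_r H^q_r,\qquad H^q_r=H^q(\OO_{L_r}[1/S],\Z_p(1))^\chi .
\]
Through the norm and the Kummer map we regard $z$ as an element of $H^1(\OO_S,\TT)$.

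\begin{lem}\label{mc}
The modules $H^1(\OO_S,\TT)/\Lambda z$ and $H^2(\OO_S,\TT)$ are $\Lambda$-torsion and have the same characteristic ideal.
\end{lem}

\begin{proof}
Let $P_r$ be the $\chi$-part of the free $\Z_p$-module on the primes of $L_r$ above $S$. Kummer theory gives an exact sequence of finitely generated $R$-modules
\[
0\to\Ee_r^\chi\to H^1_r\to P_r\to\Aa_r^\chi\to H^2_r\to P_r .
\]
The first map to $P_r$ is given by the valuations, and the second by the local invariants on the Brauer group.

A prime $v\mid\fg$ contributes nothing to $P_r$, because $\chi$ is non-trivial on its inertia group. A prime $\fp\mid p$ has open decomposition group in $\GG$. Indeed this group contains $\OO_\fp^*$ and, if $p$ splits, also the element $\varphi(\fp)$ of $\OO_{\overline\fp}^*=\Z_p^*$, which has infinite order. So the rank of $P_r$ is bounded independently of $r$.

In the inverse limit, the kernels and cokernels of $\Ee^\chi\to H^1(\OO_S,\TT)$ and of $\Aa^\chi\to H^2(\OO_S,\TT)$ are therefore finitely generated over $R$. Such modules vanish at all primes of $\Lambda$ of height at most one. The lemma now follows from (A) and $\Cc^\chi=\Lambda z$.
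\end{proof}

For a $d\times(d+1)$ matrix $\Phi$, let $m(\Phi)$ be the column vector whose $k$-th entry is $(-1)^k$ times the minor obtained by deleting the $k$-th column, for $0\le k\le d$. For $d=0$ this means $m(\Phi)=1$.

\begin{lem}\label{cramer}
Let $\Phi$ be a $d\times(d+1)$ matrix of rank $d$ over a noetherian factorial domain $D$. Then $\ker\Phi$ is free of rank one, it contains $m(\Phi)$, and
\[
\car(\ker\Phi/D\,m(\Phi))=\car(\coker\Phi).
\]
\end{lem}

\begin{proof}
By Cramer's rule, $m(\Phi)$ spans the kernel over the field of fractions. If $h$ is the greatest common divisor of its entries, then $m(\Phi)/h$ is a basis of $\ker\Phi$. So the left side is $(h)$. The right side is also $(h)$, by the theory of elementary divisors at each prime of height one.
\end{proof}

Let $\spe:\Lambda\to R$ be the continuous $R$-algebra map with $\spe(\sigma)=\nu(\sigma)^{-1}$ for $\sigma\in\GG$. The basis $\eta$ identifies $\TT\otimes_{\Lambda,\spe}R$ with $T_\fq$. We also write $\spe$ for the induced map on cohomology. On a norm compatible system of units of the $F_r$ it is Soul\'e's twisting map,
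\begin{equation}\label{soule}
\spe((u_r)_r)=\big(\cores_{F_r/K}(\delta(u_r)\cup\eta)\big)_r\in\varprojlim_rH^1(K,T_\fq/p^r).
\end{equation}

\begin{prop}\label{descent}
The complex $R\Gamma(\OO_S,T_\fq)$ is represented by a matrix $\Phi_0:R^{d+1}\to R^d$, placed in degrees $1$ and $2$, in such a way that $\spe(z)\in R^*\,m(\Phi_0)$.
\end{prop}

\begin{proof}
The complex $R\Gamma(\OO_S,\TT)$ is perfect, and its formation commutes with derived change of the coefficient ring \cite[Proposition 1.6.5]{FK}. Since $\Lambda$ is local, we can represent it by a finite free complex whose differentials vanish modulo the maximal ideal. The rank in degree $q$ is then $\dim H^q(\OO_S,T_\fq/\fq)$. This is zero for $q>2$, and for $q=0$ because $\chi\ne\kappa$. As $K$ has a single complex place, Tate's Euler characteristic formula shows that the ranks in degrees $1$ and $2$ are $d+1$ and $d$ for some $d$.

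Let $\Phi:\Lambda^{d+1}\to\Lambda^d$ be the differential. It has rank $d$ by Lemma \ref{mc}. By Lemmas \ref{mc} and \ref{cramer}, the quotients of $\ker\Phi\cong\Lambda$ by $z$ and by $m(\Phi)$ have the same characteristic ideal. Hence
\begin{equation}\label{key}
z=\varepsilon\,m(\Phi)\qquad\text{with }\varepsilon\in\Lambda^* .
\end{equation}
Apply $\spe$ to this equation, and take $\Phi_0=\spe(\Phi)$.
\end{proof}

\section{The comparison of $r_p$ with the Soul\'e map, and the main theorems}

The group $H^1(\OO_S,T_\fq)=\ker\Phi_0$ is torsion free, so inflation embeds it in $H^1(K,T_\fq)\otimes\Q$.

\begin{prop}\label{compare}
The $\fq$-component of $r_p(\xi)$ lies in $R^*\spe(z)$.
\end{prop}

\begin{proof}
Define $f:Y_r\to W/p^r$ by $f(y)=\pr(\widetilde y^{\otimes n})$. For a Galois stable subset $Y\subset Y_r$ put $J(Y)=[Y,\theta_c,f]$. Theorem \ref{eis}(2) says that
\[
(c^2-c^{-n})\,r_p(\pr\Eis)=\pm(J(Y_r))_r .
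\]
Let $\fd$ be an ideal dividing $p$. The endomorphism $\varphi(\fd)$ acts on $E[\fg]$ as $\sigma_\fd$, so it permutes $B_r$. It therefore maps $Y_r$ onto $B_r+\fd E[p^r]$, and the fibres are full cosets of its kernel. Moreover $f\circ\varphi(\fd)=\rho(\fd)f$ by Lemma \ref{proj}. From (\ref{pf}) and ($\theta1$) we get
\[
J(B_r+\fd E[p^r])=\rho(\fd)\,J(Y_r).
\]
Inclusion--exclusion over the divisors $\fd$ of $p$ now gives
\[
\prod_{\fp\mid p}(1-\rho(\fp))\,J(Y_r)=J(B_r+\OO_p^*h_r)=\cores_{F_r/K}(\delta(u_{(c),r})\cup\eta).
\]
The second equality is (\ref{pf}) for the map $y\mapsto\widetilde y$ onto the Galois orbit $\OO_p^*h_r$, which is $\operatorname{Spec}F_r$; note that $\pr(h_r^{\otimes n})=\eta$.

We pass to the limit and take $\fq$-components. By (\ref{soule}) and (\ref{z}), the right side becomes $\spe(c^2-\sigma_{(c)})\spe(z)$. This equals $(c^2-c^{-n})\spe(z)$, because $\varphi((c))=c$. Cancelling the non-zero number $c^2-c^{-n}$, we find that the $\fq$-component of $r_p(\xi)$ is $\pm(2\nu(g)/e)\spe(z)$.
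\end{proof}

Write $H^q_p=H^q(\OO_S,T)$ and $\mathcal L=\det_{\OO_p}R\Gamma(\OO_S,T)^{-1}$. There is a natural map
\[
\mu:\mathcal L\to H^1_p\otimes\Q .
\]
On a factor of $\OO_p$ where $H^2_p$ is finite, it comes from the canonical isomorphism $\mathcal L\otimes\Q\cong H^1_p\otimes\Q$. On any other factor it is zero. We say that $r_p$ \emph{induces} an isomorphism $\iota:\Rr\otimes\Z_p\to\mathcal L$ if $\mu\circ\iota=r_p$. When $H^2_p$ is finite, this says that $r_p(\xi)$ is a basis of the lattice $\mathcal L$. In general, as in \cite{Ki1,Ba}, the isomorphism is obtained by specializing one over the Iwasawa algebra.

We collect the hypotheses that have been used.

\medskip\noindent
\textbf{(H)} The integers $a,b\ge0$ and $l$ and the prime $p$ satisfy (\ref{standing}). The character $\chi$ is not the cyclotomic character of $\Delta$, and it satisfies (A).

\begin{thm}\label{mainK}
Assume {\rm(H)}. The $\OO$-module $\Rr\subset H_\Mm$ is free of rank one, and the following hold.
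\begin{enumerate}
\item $\det_{\OO'}r_\Dd(\Rr\otimes_\OO\OO')=L_S^*(\overline\psi,-l)\det_{\OO'}H_B$ in $\det_{\OO'\otimes\R}(H_B\otimes\R)$.
\item We have $r_p(\Rr)\subset H^1_p$, and $r_p$ induces an isomorphism
\[
{\det}_{\OO_p}(\Rr\otimes\Z_p)\cong{\det}_{\OO_p}R\Gamma(\OO_S,T)^{-1}.
\]
\item The map $r_p$ is injective on $\Rr\otimes\Z_p$ if and only if $H^2_p$ is finite. In that case we have an equality of fractional ideals
\[
{\det}_{\OO_p}\big(H^1_p/r_p(\Rr\otimes\Z_p)\big)={\det}_{\OO_p}H^2_p .
\]
\end{enumerate}
\end{thm}

\begin{proof}
The rank and part (1) follow from (\ref{rD}). For the rest we work at one prime $\fq\mid p$. By Propositions \ref{descent} and \ref{compare},
\[
r_p(\xi)=\varepsilon_0\,m(\Phi_0)\in\ker\Phi_0\qquad\text{with }\varepsilon_0\in R^*.
\]
Let $\omega$ be the standard basis of $\mathcal L_\fq=\bigwedge^{d+1}R^{d+1}\otimes(\bigwedge^dR^d)^{-1}$.

Suppose that $\coker\Phi_0$ is finite. The canonical isomorphism sends $x\in\ker\Phi_0$ to
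\[
(x\wedge y_1\wedge\dots\wedge y_d)\otimes(\Phi_0y_1\wedge\dots\wedge\Phi_0y_d)^{-1},
\]
for any $y_1,\dots,y_d$ with independent images. Choose for them the standard basis vectors belonging to a non-zero minor. Then $m(\Phi_0)$ is sent to $\omega$, that is, $\mu(\omega)=m(\Phi_0)\ne0$. If $\coker\Phi_0$ is infinite, all maximal minors vanish, and $\mu(\omega)=m(\Phi_0)=0$.

In both cases $\iota(\xi)=\varepsilon_0\omega$ defines the isomorphism in (2). Up to the factor $\pm2\nu(g)/e$, this element is the specialization of the basis of $\det_\Lambda R\Gamma(\OO_S,\TT)^{-1}$ that corresponds to $z$ by (\ref{key}). The two cases also prove the equivalence in (3). The last equality is Lemma \ref{cramer} with $D=R$.
\end{proof}

Restriction of scalars gives the version with rational coefficients. Let $L_S(M,s)$ be the $L$-function of the $p$-adic realization of $M$, viewed as a representation over $\Q_p$.

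\begin{thm}\label{mainQ}
Assume {\rm(H)}. The $\Z$-module $\Rr$ has rank two, and the following hold.
\begin{enumerate}
\item $r_\Dd$ gives an isomorphism $\Rr\otimes\R\to H_B\otimes\R$.
\item $\dim_\Q(H_B\otimes\Q)=\operatorname{ord}_{s=-l}L_S(M,s)=2$.
\item $r_\Dd\big(\det_{\Z[1/D_K]}(\Rr\otimes_\OO\OO')\big)=L_S^*(M,-l)\det_{\Z[1/D_K]}H_B$.
\item The map $\iota$ gives $\det_{\Z_p}(\Rr\otimes\Z_p)\cong\det_{\Z_p}R\Gamma(\OO_S,T)^{-1}$. If $r_p$ is injective on $\Rr\otimes\Z_p$, it maps $\det_{\Z_p}(\Rr\otimes\Z_p)$ onto the lattice
\[
{\det}_{\Z_p}R\Gamma(\OO_S,T)^{-1}\subset{\det}_{\Q_p}(H^1_p\otimes\Q).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The realization of $M$ is $W(-w-l)\otimes\Q$, of rank one over $K\otimes\Q_p$. The geometric Frobenius at $v\notin S$ acts on it by $\rho(v)^{-1}Nv^{w+l}=\psi(v)$. Taking norms gives $L_S(M,s)=L_S(\psi,s)L_S(\overline\psi,s)$. For real $s$ the two factors are complex conjugate. So Lemma \ref{Lfun} gives (2), and $L_S^*(M,-l)=|L_S^*(\overline\psi,-l)|^2$. Multiplication by $\lambda\in\C$ has real determinant $|\lambda|^2$, so (1) and (3) follow from (\ref{rD}).

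For a free $\OO_p$-module $P$ of rank $k$ there is a natural isomorphism
\[
{\det}_{\Z_p}P\cong N_{\OO_p/\Z_p}({\det}_{\OO_p}P)\otimes({\det}_{\Z_p}\OO_p)^{\otimes k}.
\]
Both $\Rr\otimes\Z_p$ and $R\Gamma(\OO_S,T)[1]$ have Euler characteristic one over $\OO_p$, so the norm of $\iota$ gives the isomorphism in (4). The last assertion means that $[H^1_p:r_p(\Rr\otimes\Z_p)]=\#H^2_p$, which follows from Theorem \ref{mainK}(3).
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorems 5.12 and 5.13]{Ba}, where $l\ge0$, and of \cite[Theorems 6.3 and 6.4]{Ba}, where $l<0$, imply (H); the condition $p\nmid D_K$ is a standing assumption there too. We have not used three of those hypotheses: the inequality $w+2l\ge3$, the injectivity of $\OO^*\to(\OO/\fg)^*$, and condition (B) of \cite[Definition 4.3]{Ba} on local units. As in \cite{Ki1,Ba}, the theorems do not assert that $H^2_p$ is finite or that $\Rr$ spans $H_\Mm$.
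\end{remark}

\section{Examples}

Suppose that $a-b$ is prime to $\#\OO^*$. The character $x\mapsto\varphi((x))/x$ of $(\OO/\ff)^*$ takes values in $\OO^*$, so it has the same kernel as its $(a-b)$-th power. Hence $\fg=\ff$. Also $n$ is odd, so $\chi(-1)=-1$, and $\chi$ is neither trivial nor cyclotomic. Condition (A) is then Rubin's theorem \cite[Theorem 4.1]{Ru} in the form \cite[Theorem 2.1.3]{Ki1}, which applies if $p$ splits, or if $p$ is inert and $\chi\ne1$. Thus (H) holds for every $p\nmid6D_KN\ff$ and every $l\ge-\min(a,b)$. For the curve $y^2=x^3-x$ over $\Q(\sqrt{-1})$, this covers all $a,b$ of opposite parity and all $p\ge5$.

The construction depends on $(a,b,l)$ only through $(i,j)$. For instance, the negative twist $(3,2,-1)$ considered in \cite[\S7]{Ba} has $(i,j)=(1,2)$, and so does $(1,0,1)$. That example is therefore the same statement as Kings' theorem for $L(\overline\varphi,s)$ at $s=-1$.

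\begin{thebibliography}{KLZ2}
\small
\bibitem[BaK]{BaK} K. Bannai, G. Kings, \emph{$p$-adic Beilinson conjecture for ordinary Hecke motives associated to imaginary quadratic fields}, RIMS K\^oky\^uroku Bessatsu B25 (2011), 9--30.
\bibitem[Ba]{Ba} F. Bars, \emph{On the Tamagawa number conjecture for Hecke characters}, Math. Nachr. 284 (2011). Numbering follows the arXiv version.
\bibitem[BK]{BK} S. Bloch, K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.
\bibitem[Br]{Br} A. Brumer, \emph{On the units of algebraic number fields}, Mathematika 14 (1967), 121--124.
\bibitem[BS]{BS} D. Burns, T. Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems}, Int. Math. Res. Not. (2021).
\bibitem[Ch]{Ch} M. Chida, \emph{On the equivariant Tamagawa number conjecture for Hecke characters over imaginary quadratic fields}, preprint; see also RIMS K\^oky\^uroku Bessatsu B4 (2007), 197--221.
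\bibitem[De1]{De1} C. Deninger, \emph{Higher regulators and Hecke $L$-series of imaginary quadratic fields I}, Invent. Math. 96 (1989), 1--69.
\bibitem[De2]{De2} C. Deninger, \emph{Higher regulators and Hecke $L$-series of imaginary quadratic fields II}, Ann. of Math. 132 (1990), 131--158.
\bibitem[dS]{dS} E. de Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Academic Press, 1987.
\bibitem[FK]{FK} T. Fukaya, K. Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2, 219 (2006), 1--85.
\bibitem[JK]{JK} J. Johnson-Leung, G. Kings, \emph{On the equivariant main conjecture for imaginary quadratic fields}, J. reine angew. Math. 653 (2011), 75--114.
\bibitem[KS]{KS} T. Kataoka, T. Sano, \emph{On Euler systems for motives and Heegner points}, arXiv:2203.08342.
\bibitem[Ka1]{Ka1} K. Kato, \emph{Lectures on the approach to Iwasawa theory for Hasse--Weil $L$-functions via $B_{dR}$}, Lecture Notes in Math. 1553, Springer, 1993, 50--163.
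\bibitem[Ka2]{Ka2} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004), 117--290.
\bibitem[Ki1]{Ki1} G. Kings, \emph{The Tamagawa number conjecture for CM elliptic curves}, Invent. Math. 143 (2001), 571--627.
\bibitem[Ki2]{Ki2} G. Kings, \emph{Eisenstein classes, elliptic Soul\'e elements and the $\ell$-adic elliptic polylogarithm}, in: The Bloch--Kato conjecture for the Riemann zeta function, LMS Lecture Note Ser. 418, 2015; arXiv:1304.7161.
\bibitem[KLZ1]{KLZ1} G. Kings, D. Loeffler, S. L. Zerbes, \emph{Rankin--Eisenstein classes for modular forms}, Amer. J. Math. 142 (2020), 79--138; arXiv:1501.03289.
\bibitem[KLZ2]{KLZ2} G. Kings, D. Loeffler, S. L. Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. 5 (2017), 1--122; arXiv:1503.02888.
\bibitem[Ru]{Ru} K. Rubin, \emph{The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields}, Invent. Math. 103 (1991), 25--68.
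\bibitem[So]{So} C. Soul\'e, \emph{$p$-adic $K$-theory of elliptic curves}, Duke Math. J. 54 (1987), 249--269.
\bibitem[We]{We} A. Weil, \emph{Elliptic functions according to Eisenstein and Kronecker}, Springer, 1976.
\end{thebibliography}

\end{document}
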